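\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[all]{xy}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\FPdim}{\mathrm{FPdim}}

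\begin{document}
\title{Split triangles and bounded objects in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor categories, $N$-spherical functors, continuant complexes, Grothendieck ring}

\begin{abstract}
Coulembier and Etingof proved that $N$-boundedness of an object in a tensor category can be read off from the class of one continuant complex in the Grothendieck ring. We give a short proof of their theorem in its full form. It rests on the observation that the triangle defining a continuant complex splits after tensoring with a complex of the dual family.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{CE}, Coulembier and Etingof studied the objects $X$ of a tensor category $\cC$ for which tensoring with $X$ is an $N$-spherical functor, in the sense of Dyckerhoff, Kapranov and Schechtman \cite{DKS}, on the derived category. These objects are called {\em $N$-bounded}. The condition asks that two `continuant complexes' $\mE_{N-1}(X)$ and $\mE^{N-1}(X)$ be acyclic. Their main theorem on this notion, \cite[Theorem~4.2.1]{CE}, says that it suffices to test one of the two complexes, and even just its class in $K_0(\cC)$. It also gives a criterion in terms of invertibility of $\mE_{N-2}(X)$ and $\mE_N(X)$.

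The proof in \cite{CE} is based on two inductive constructions with the octahedral axiom. The first introduces an auxiliary family of complexes and produces a two-parameter family of exact triangles \cite[Proposition~2.2.4]{CE}. The second produces two versions of the triangle of \cite[Proposition~3.3.7]{DKS} and identifies an arrow in each as an evaluation \cite[Proposition~2.2.5]{CE}. This step uses the duality between the two families of complexes, and the endomorphisms of $\mE_n(X)$ in a universal rigid category.

In this note we prove the theorem without any of those ingredients. The only triangles we use are the defining ones, tensored with a complex. One snake relation shows that these split, and that
$$\mE^{n-1}(X)\otimes\mE_n(X)\;\simeq\;\mE^n(X)\otimes\mE_{n-1}(X).$$
Since a tensor category has no zero divisors, the isomorphism implies that $\mE_n(X)$ and $\mE^n(X)$ are acyclic simultaneously, and the splitting implies that each has homology in at most one degree. What remains is a calculation with a three-term recursion in $K_0(\cC)$.

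The argument has several precedents. The displayed isomorphism lifts a classical identity for noncommutative continuants, see \cite[\S 2.7]{Co}. For $n=2$ it is the standard fact that a functor intertwines its twist and cotwist, and our induction step generalises the diagram used to prove that fact in \cite[\S 1]{Me}. The device of factorising one morphism in two ways, so as to pass from $n$ to $n+1$, comes from the proof of \cite[Proposition~3.3.7]{DKS}. There, the complexes $\mE_n(X)$ are paired with the complexes $\mE^n(X^\ast)$, and the resulting morphisms have cone $\unit$. We pair them with the complexes $\mE^n(X)$ instead. The cones are then zero, so that no arrows are left to be identified.

The note is organised as follows. Section~\ref{SecPrel} collects standard facts. In Section~\ref{SecAdd} we define the continuant complexes and prove the splitting, which is valid in any additive monoidal category. The main theorem is proved in Section~\ref{SecGen}. In Section~\ref{SecFP} we recover from it the description of bounded objects by Frobenius-Perron dimension, \cite[Theorem~5.1.1]{CE}. From \cite{CE, DKS} we use only the definitions.

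\section{Preliminaries}\label{SecPrel}

\subsection{Notation and conventions}

\subsubsection{} Our conventions are those of \cite{CE}. In particular $0\in\mN$, complexes are graded homologically and $C[1]_i=C_{i-1}$. We write $\cK^b$ and $\cD^b$ for bounded homotopy and derived categories. The left dual $Y^\ast$ of an object $Y$ in a monoidal category comes with $\ev_Y:Y^\ast\otimes Y\to\unit$ and $\co_Y:\unit\to Y\otimes Y^\ast$, and one of the two snake relations reads
\begin{equation}\label{snake}
(Y\otimes\ev_Y)\circ(\co_Y\otimes Y)\;=\;\id_Y.
\end{equation}
Iterated left duals are denoted by $Y^{(0)}=Y$ and $Y^{(i+1)}=(Y^{(i)})^\ast$.

\subsection{Tensor categories}

\subsubsection{}\label{NoZero} A {\bf tensor category} $\cC$ over a field $\bk$ is an essentially small, $\bk$-linear, abelian, rigid monoidal category with $\End(\unit)=\bk$ and with objects of finite length. Its tensor product is exact in both variables and $\unit$ is simple, see \cite[\S 4.2, \S 4.3]{EGNO}. Left duality induces an anti-automorphism $a\mapsto a^\ast$ of the ring $K_0(\cC)$.

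If $V\not=0$, then $\ev_V$ is non-zero, hence an epimorphism, so every $W$ is a quotient of $V^\ast\otimes V\otimes W$. Therefore $\cC$ has {\em no zero divisors}: $V\otimes W=0$ forces $V=0$ or $W=0$.

For $A\in\cD^b(\cC)$, let $H(A)$ be the graded object $\bigoplus_iH_i(A)$. Exactness of the tensor product gives a natural K\"unneth isomorphism $H(A)\otimes H(B)\simeq H(A\otimes B)$. Hence $\cD^b(\cC)$ has no zero divisors either.

\subsubsection{}\label{Pure} Call $A\in\cD^b(\cC)$ {\bf pure} if it has homology in at most one degree. Then $A\simeq V[i]$ for some $V\in\cC$ and $i\in\mZ$, and $[A]=\pm[V]$ in $K_0(\cC)$. For pure $A$ and $B$:
\begin{enumerate}
\item[(a)] $[A]=0$ if and only if $A=0$;
\item[(b)] each of $[A][B]$ and $[A]^\ast[B]$ is zero if and only if $A=0$ or $B=0$;
\item[(c)] $[A]^\ast[A]=1$ if and only if $A$ is invertible.
\end{enumerate}
Here (a) is the Jordan-H\"older theorem, and (b) follows from (a) and \ref{NoZero}. For (c), the K\"unneth isomorphism shows that $A$ is invertible precisely when $V$ is, in which case $V^\ast\otimes V\simeq\unit$. Conversely, if $[V^\ast\otimes V]=1$, then $\ev_V$ is a non-zero morphism between simple objects, so an isomorphism. By \eqref{snake}, so is $\co_V\otimes V$. The kernel and cokernel of $\co_V$ then vanish by \ref{NoZero}, and $V$ is invertible.

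\section{Additive case}\label{SecAdd}

Throughout this section, $\cA$ is an additive monoidal category with bi-additive tensor product, and $X\in\cA$ is an object for which all $X^{(i)}$, $i\in\mN$, exist.

\subsection{Continuant complexes}

We recall the complexes of \cite[\S 2.1]{CE}, starting the recursion one step earlier for convenience.

\begin{definition}\label{DefComp}
The complexes $\mE_n=\mE_n(X)$ and $\mE^n=\mE^n(X)$, for $n\ge -1$, and the chain maps
$$f_n:X^{(n)}\otimes\mE_n\to\mE_{n-1},\qquad g_n:\mE^{n-1}\to\mE^n\otimes X^{(n)},\qquad\mbox{for $n\in\mN$},$$
are defined as follows. Put $\mE_{-1}=\mE^{-1}=0$ and $\mE_0=\mE^0=\unit[0]$, so that $f_0$ and $g_0$ are zero. Given $f_n$ and $g_n$, put $\mE_{n+1}=\Cone(f_n)[-1]$ and $\mE^{n+1}=\Cone(g_n)$. The canonical projection $\phi_{n+1}$ and inclusion $\gamma_{n+1}$ fit into exact triangles in $\cK^b(\cA)$:
\begin{gather}
\mE_{n+1}\xrightarrow{\;\phi_{n+1}\;}X^{(n)}\otimes\mE_n\xrightarrow{\;f_n\;}\mE_{n-1}\to\;,\label{TriaLow}\\
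\mE^{n-1}\xrightarrow{\;g_n\;}\mE^n\otimes X^{(n)}\xrightarrow{\;\gamma_{n+1}\;}\mE^{n+1}\to\;.\label{TriaUp}
\end{gather}
The next two chain maps are obtained from them by adjunction:
\begin{align*}
f_{n+1}&\;=\;(\ev_{X^{(n)}}\otimes\mE_n)\circ(X^{(n+1)}\otimes\phi_{n+1}),\\
g_{n+1}&\;=\;(\gamma_{n+1}\otimes X^{(n+1)})\circ(\mE^n\otimes\co_{X^{(n)}}).
\end{align*}
\end{definition}

Thus $\mE_1=\mE^1=X[0]$, while $\mE_2$ and $\mE^2$ are the two-term complexes given by $\ev_X$ and $\co_X$.

\subsection{Some split triangles}

\begin{prop}\label{PropSplit}
For every $n\in\mN$, the following hold in $\cK^b(\cA)$.
\begin{enumerate}
\item The morphism
$$w_n:=(\mE^n\otimes f_n)\circ(g_n\otimes\mE_n)\;:\;\mE^{n-1}\otimes\mE_n\to\mE^n\otimes\mE_{n-1}$$
is an isomorphism.
\item $\mE^n\otimes\phi_{n+1}$ is a split monomorphism and $\gamma_{n+1}\otimes\mE_n$ is a split epimorphism.
\end{enumerate}
\end{prop}

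\begin{proof}
Write $Y=X^{(n)}$. Applying $\mE^n\otimes-$ to \eqref{TriaLow} and $-\otimes\mE_n$ to \eqref{TriaUp} gives two exact triangles with the same middle term, the row and the column of
$$\xymatrix@C=6em{
&\mE^{n-1}\otimes\mE_n\ar[d]^{b\,=\,g_n\otimes\mE_n}&\\
\mE^n\otimes\mE_{n+1}\ar[r]^-{a\,=\,\mE^n\otimes\phi_{n+1}}&\mE^n\otimes Y\otimes\mE_n\ar[r]^-{p\,=\,\mE^n\otimes f_n}\ar[d]^{q\,=\,\gamma_{n+1}\otimes\mE_n}&\mE^n\otimes\mE_{n-1}\\
&\mE^{n+1}\otimes\mE_n.&
}$$
By definition $w_n=p\circ b$. The definitions of $f_{n+1}$ and $g_{n+1}$, the interchange law and \eqref{snake} give
\begin{align*}
w_{n+1}&\;=\;(\mE^{n+1}\otimes\ev_Y\otimes\mE_n)\circ(\gamma_{n+1}\otimes Y^\ast\otimes\phi_{n+1})\circ(\mE^n\otimes\co_Y\otimes\mE_{n+1})\\
&\;=\;q\circ\Big(\mE^n\otimes\big((Y\otimes\ev_Y)\circ(\co_Y\otimes Y)\big)\otimes\mE_n\Big)\circ a\;=\;q\circ a.
\end{align*}

We prove (1) by induction, starting from the isomorphism $w_0:0\to0$. Suppose that $p\circ b$ is invertible. Then the row is split by the section $b\circ(p\circ b)^{-1}$ of $p$, so $a$ and $b$ identify the middle term with the direct sum of their sources. As $b$ is a split monomorphism, the column splits too, so $q$ is a cokernel of $b$. It therefore restricts to an isomorphism on the complementary summand, which says that $q\circ a=w_{n+1}$ is invertible.

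Part (2) follows from the invertibility of $q\circ a$.
\end{proof}

\section{Tensor categories: general theory}\label{SecGen}

Let $X$ be an object of a tensor category $\cC$ over an arbitrary field. From here on complexes are viewed in $\cD^b(\cC)$, so $\mE_n=0$ means that $\mE_n$ is acyclic.

\subsection{Bounded objects}

\subsubsection{} By \cite[Definition~4.1.1]{DKS}, a functor is $N$-spherical if its twist and cotwist of order $N-1$ vanish. For $-\otimes X$, these are the functors of tensoring with $\mE_{N-1}$ and $\mE^{N-1}$. As in \cite[\S 4.1]{CE}, the object $X$ is thus {\bf $N$-bounded}, for $N\in\mZ_{>0}$, when
$$\mE_{N-1}(X)\;=\;0\;=\;\mE^{N-1}(X).$$
It is {\bf strictly} $N$-bounded if $N$ is minimal with this property, and {\bf unbounded} if there is no such~$N$.

\begin{theorem}[{\cite[Theorem~4.2.1]{CE}}]\label{ThmMain}
For $X\in\cC$ and $N\in\mZ_{>1}$, the following are equivalent:
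\begin{enumerate}
\item $X$ is $N$-bounded;
\item $\mE_{N-1}(X)=0$ in $\cD^b(\cC)$;
\item $[\mE_{N-1}(X)]=0$ in $K_0(\cC)$;
\item $\mE_{N-2}(X)$ and $\mE_N(X)$ are invertible and, in case $X$ is strictly $4$-bounded, $4$ divides $N$.
\end{enumerate}
\end{theorem}

The equivalence of (1), (2) and (3) needs only Section~\ref{SecHom}. The two lemmas in Section~\ref{SecK0} deal with (4).

\subsection{Homology of continuant complexes}\label{SecHom}

For $n\in\mN$, let $z(n)$ be the number of indices $0\le i<n$ with $\mE_i=0$.

\begin{prop}\label{PropPure}
For every $n\in\mN$:
\begin{enumerate}
\item $\mE_{n-1}$ and $\mE_n$ are not both zero, and $\mE^{n-1}$ and $\mE^n$ are not both zero;
\item $\mE_n=0$ if and only if $\mE^n=0$;
\item $H(\mE_n)$ is concentrated in degree $-z(n)$, and $H(\mE^n)$ in degree $z(n)$. In particular, $\mE_n$ and $\mE^n$ are pure.
\end{enumerate}
\end{prop}

\begin{proof}
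If two consecutive members of either family vanish, then \eqref{TriaLow} or \eqref{TriaUp} shows that all earlier members vanish. Since $\mE_0=\mE^0\not=0$, this proves (1).

Part (2) follows from (1), the isomorphism $\mE^{n-1}\otimes\mE_n\simeq\mE^n\otimes\mE_{n-1}$ of Proposition~\ref{PropSplit}(1), and the absence of zero divisors.

Part (3) is clear for $n=0$. We assume it up to $n$ and prove it for $n+1$. By (2), there are two cases. If $\mE_n=0=\mE^n$, then $n>0$, and $z(n+1)=z(n-1)+1$ by (1). The claim follows since the defining triangles give $\mE_{n+1}\simeq\mE_{n-1}[-1]$ and $\mE^{n+1}\simeq\mE^{n-1}[1]$.

If $\mE_n\not=0$ and $\mE^n\not=0$, then $z(n+1)=z(n)$. By Proposition~\ref{PropSplit}(2), the K\"unneth isomorphism and exactness of the tensor product,
$$H(\mE^n)\otimes\ker H(\phi_{n+1})\;=\;0\;=\;\mathrm{coker}\,H(\gamma_{n+1})\otimes H(\mE_n).$$
The kernel and the cokernel are therefore zero. This leaves us with degree-preserving morphisms
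$$H(\mE_{n+1})\hookrightarrow X^{(n)}\otimes H(\mE_n)\quad\mbox{and}\quad H(\mE^n)\otimes X^{(n)}\twoheadrightarrow H(\mE^{n+1}),$$
and the claim follows again.
\end{proof}

\subsection{The Grothendieck ring}\label{SecK0}

\subsubsection{} By Proposition~\ref{PropPure}(3), the rules in \ref{Pure} apply to the continuant complexes of every object. Set $x_n=[X^{(n)}]$ and $e_n=[\mE_n(X)]$, so that $e_{-1}=0$ and $e_0=1$. Taking classes in \eqref{TriaLow}, and then applying $\ast$, we get for $n\in\mN$
\begin{equation}\label{Rec}
e_{n+1}+e_{n-1}=x_ne_n\qquad\mbox{and}\qquad e_{n+1}^\ast+e_{n-1}^\ast=e_n^\ast x_{n+1}.
\end{equation}

\begin{lemma}\label{LemInv}
For $n\in\mN$, the complex $\mE_n$ is invertible if and only if $\mE_{n-1}=0$ or $\mE_{n+1}=0$.
\end{lemma}

\begin{proof}
Expanding $e_n^\ast x_{n+1}e_{n+1}$ with each of the equations in \eqref{Rec} yields
$$e_n^\ast(e_{n+2}+e_n)\;=\;(e_{n+1}^\ast+e_{n-1}^\ast)e_{n+1}.$$
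Hence $e_n^\ast e_n-e_{n-1}^\ast e_{n+1}$ does not depend on $n$. Its value at $n=0$ gives the usual determinant identity for continuants,
$$e_n^\ast e_n\;=\;1+e_{n-1}^\ast e_{n+1}.$$
Now apply \ref{Pure}(b) and (c).
\end{proof}

\begin{lemma}\label{LemPer}
There is $N_0\in\mN\setminus\{1\}$ such that, for $M\in\mN$, we have $\mE_{M-1}=0$ if and only if $M$ is a multiple of $N_0$.
\end{lemma}

\begin{proof}
By \eqref{TriaUp} and \eqref{Rec}, the sequences $[\mE^m(X^\ast)]$ and $e_m^\ast$ obey the same recursion. They have the same initial values, so they coincide. By \ref{Pure}(a) and Proposition~\ref{PropPure}(2),
\begin{equation}\label{Shift}
\mE_m(X)=0\quad\Leftrightarrow\quad\mE^m(X^\ast)=0\quad\Leftrightarrow\quad\mE_m(X^\ast)=0.
\end{equation}

If $\mE_{M-1}\not=0$ for all $M>0$, take $N_0=0$. Otherwise let $N_0>0$ be minimal with $\mE_{N_0-1}=0$. Then $N_0\not=1$, and $\mE_{N_0}\not=0$ by Proposition~\ref{PropPure}(1). We have
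$$e_{m+N_0}\;=\;[\mE_m(X^{(N_0)})]\,e_{N_0}\qquad\mbox{for all }m\ge-1,$$
because the two sides agree for $m\in\{-1,0\}$ and both satisfy $u_{m+1}+u_{m-1}=x_{m+N_0}u_m$. By \ref{Pure}(a) and (b), and repeated use of \eqref{Shift}, it follows that $\mE_{m+N_0}(X)=0$ if and only if $\mE_m(X)=0$. Together with the minimality of $N_0$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Conditions (1) and (2) are equivalent by Proposition~\ref{PropPure}(2). Conditions (2) and (3) are equivalent by Proposition~\ref{PropPure}(3) and \ref{Pure}(a). All three hold precisely when $N$ is a multiple of the integer $N_0$ of Lemma~\ref{LemPer}. In particular, $X$ is strictly $4$-bounded if and only if $N_0=4$. With Lemma~\ref{LemInv}, this shows that (2) implies (4).

Finally, suppose that (4) holds and $\mE_{N-1}\not=0$. Lemma~\ref{LemInv} gives $\mE_{N-3}=0=\mE_{N+1}$. So $N_0$ divides both $N-2$ and $N+2$, whence $N_0\in\{2,4\}$. If $N_0=2$, then $N$ is even. If $N_0=4$, then $4$ divides $N$ by assumption. In both cases $N_0$ divides $N$, which contradicts $\mE_{N-1}\not=0$.
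\end{proof}

\begin{remark}
Proposition~\ref{PropPure}(3) also contains \cite[Theorem~4.2.3]{CE}, the companion result used for the applications in that paper. By Lemma~\ref{LemPer}, we have $z(n)=\lfloor n/N\rfloor$ for strictly $N$-bounded $X$, and $z(n)=0$ for unbounded $X$.
\end{remark}

\section{Tensor categories: the quasi-finite case}\label{SecFP}

\subsection{Frobenius-Perron dimension}

Let $\bk$ be algebraically closed and let $\cC$ be {\bf quasi-finite}, that is, a union of tensor subcategories with finitely many isomorphism classes of simple objects. Then $\FPdim:K_0(\cC)\to\mR$ is a ring homomorphism which is invariant under $\ast$ and positive on non-zero objects, see \cite[\S 3.3, \S 4.5]{EGNO}. The following deduction is the positivity argument of \cite{CE}, written in trigonometric form.

\begin{theorem}[{\cite[Theorem~5.1.1]{CE}}]
For $X\in\cC$ and $N\in\mZ_{>0}$:
\begin{enumerate}
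\item $X$ is strictly $N$-bounded precisely when $\FPdim X=2\cos(\pi/N)$;
\item $X$ is unbounded precisely when $\FPdim X\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $d=\FPdim X$ and $d_n=\FPdim(e_n)$. By \eqref{Rec}, we have $d_{n+1}=d\,d_n-d_{n-1}$, with $d_{-1}=0$ and $d_0=1$. By Proposition~\ref{PropPure}(3), we have $d_n=0$ if and only if $\mE_n=0$, and $d_n\ge0$ whenever $z(n)=0$.

If $d\ge2$, then the sequence $d_n$ is strictly increasing by induction, so $X$ is unbounded.

If $d<2$, write $d=2\cos\theta$ with $0<\theta\le\pi/2$, so that $d_{n-1}=\sin(n\theta)/\sin\theta$. Let $M$ be the least integer with $M\theta\ge\pi$. Then $d_0,\dots,d_{M-2}$ are positive, so $z(M-1)=0$ and hence $\sin(M\theta)\ge0$. Since $\pi\le M\theta<3\pi/2$, this forces $M\theta=\pi$. Thus $d=2\cos(\pi/M)$ and $d_{M-1}=0$, and $X$ is strictly $M$-bounded by Theorem~\ref{ThmMain}.

The two cases are exhaustive and $2\cos(\pi/M)$ determines $M$, so both parts follow.
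\end{proof}

\end{document}
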